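\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{latexsym,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{{\it Remark}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\bf i}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On integer and fractional energies of Yang--Mills\\
instantons over asymptotically locally flat spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Etesi asserts that an admissible ${\rm SU}(2)$ instanton over an
asymptotically locally flat (ALF) four-manifold has integer energy, and that
its local holonomy at infinity is trivial if the manifold is simply connected.
We show that both assertions are false as stated. There is an explicit,
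exponentially decaying counterexample of energy $\frac12$ over $TS^2$, and
there are others over every multi-Taub--NUT space with at least two centres.

In place of the theorem we give a short proof of a formula for the energy
modulo $\Z$, which decides exactly when integrality holds. The proof consists
of a cut-off and a Chern class computation, and needs no rapid decay
assumption.
\end{abstract}
\centerline{AMS Classification: Primary: 53C07; Secondary: 81T13, 57R20}
\centerline{Keywords: {\it ALF space; Yang--Mills instanton; energy; holonomy}}


\section{Introduction}\label{one}

{\it Asymptotically locally flat} (ALF) spaces are complete Riemannian
four-manifolds whose end is fibered by circles of bounded length over a
three-dimensional cone. Familiar examples are $\R^3\times S^1$, the Riemannian
Schwarzschild space, the multi-Taub--NUT spaces and the Atiyah--Hitchin
manifold.

Over such a space the energy of an instanton can vary continuously. Etesi and
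Jardim \cite{ete-jar} singled out a class of instantons, later called
admissible, whose energy is congruent to a Chern--Simons invariant of the
boundary. The main theorem of Etesi's paper \cite[Theorem 3.2]{ete} goes
further and makes two assertions about an admissible ${\rm SU}(2)$ instanton
over an ALF space $(M,g)$:
\begin{itemize}
\item[(A)] its energy is an integer;
\item[(B)] if $M$ is simply connected, then its limiting flat connection has
trivial holonomy around the circle fibers.
\end{itemize}
Our aim was a simpler proof of this theorem. At full strength no proof can
exist, because {\it both {\rm (A)} and {\rm (B)} are false}. We are not aware
of an earlier correction. What we prove instead is a sharp replacement. Suppose
that the holonomy around the fibers has eigenvalues $\exp(\pm2\pi\ii m)$, and
that the circle bundle at infinity has Euler number $n$ and an orientable base.
Then the energy satisfies
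\[e\equiv n\,m(1-m)\pmod{\Z}.\]
There is a similar formula for a non-orientable base. In particular (A) is true
whenever the conclusion of (B) holds. The proof uses weaker hypotheses than
\cite{ete,ete-jar}. It needs no estimate of the Chern--Simons functional, no
Sobolev embedding and no singularity removal theorem.

The ingredients have well-known precedents. Working on the
Hausel--Hunsicker--Mazzeo compactification \cite{hau-hun-maz} is the idea of
\cite{ete-jar,ete}. Cutting off a connection in order to compute its
Chern--Weil integral is a standard device, cf.\ \cite{uhl}. Our treatment of
the holonomy is modelled on the Chern--Weil formula of Kronheimer and Mrowka
\cite{kro-mro} for connections singular along a surface. The resulting numbers
are Chern--Simons invariants of circle bundles, for which see
\cite{kir-kla,auc}. Our first counterexample imitates Sen's harmonic form on
the Atiyah--Hitchin manifold \cite{sen}, and the others are built from Ruback's
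harmonic forms \cite{rub,fra}. Over the multi-Taub--NUT spaces, the index
theorem of Cherkis, Larra\'in-Hubach and Stern \cite[Theorem D]{che-lar-ste}
also expresses the energy modulo $\Z$ through asymptotic data, provided the
holonomy is generic.

Sect.~\ref{two} fixes the definitions. In Sect.~\ref{three} we prove the
corrected statement (Theorem \ref{main}). Sect.~\ref{four}, which is
independent of Sect.~\ref{three}, contains the counterexamples (Theorems
\ref{half} and \ref{nut}) and locates the gaps in \cite{ete}. We conclude in
Sect.~\ref{five}.


\section{An overview of admissible connections over ALF spaces}\label{two}

We follow \cite[Sect.~2]{ete}. An ALF space $(M,g)$ is a complete oriented
Riemannian four-manifold which is the union of a compact set and an end
$W\cong N\times\R^+$. Here $N$ is a closed connected oriented three-manifold
with a circle fibration $\pi:N\to B$ over a closed, possibly non-orientable
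surface. Along the end
\[g=\dd r^2+r^2(\pi^*g_B)'+h_F',\qquad |R_g|=O(r^{-3}),\]
where $g_B$ is a metric on $B$, the tensor $h_F$ restricts to a metric on the
fibers, and the primes denote extensions over $W$ which remain of order one.
We put $W_R:=\{r>R\}$. In Sect.~\ref{three} we only use that for large $r$
\begin{equation}
|\dd r|_g=|\partial_r|_g=1,\qquad
{\rm vol}_g\asymp r^2\,\dd r\,{\rm vol}_N,
\label{volume}
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.

All connections and gauges are smooth. For an ${\rm SU}(2)$-connection
$\nabla_A$ with $F_A\in L^2$ on a rank $2$ bundle $E$ over $M$ we write
\[e(A):=-\frac{1}{8\pi^2}\int_M\tr(F_A\wedge*F_A),\qquad
\kappa(A):=-\frac{1}{8\pi^2}\int_M\tr(F_A\wedge F_A).\]
Thus $e(A)=\frac{1}{8\pi^2}\Vert F_A\Vert^2_{L^2(M)}$ is the {\it energy}. We
call $\nabla_A$ an {\it instanton} if $*F_A=F_A$, in which case
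$e(A)=\kappa(A)$.

\begin{definition}[{\cite[Definition 2.1]{ete}}]\label{adm}
A finite energy connection $\nabla_A$ is {\em admissible} if the following
hold.
\begin{itemize}
\item[{\rm (i)}] {\em Weak holonomy condition:} there are a flat
${\rm SU}(2)$-connection $\nabla_\Gamma$ on the end, a radius $R$ and a
constant $c$ independent of $R$ such that, in a suitable gauge,
$a:=A-\Gamma$ satisfies
\[\Vert a\Vert_{L^2_{1,\Gamma}(W_R)}\leqq c\,\Vert F_A\Vert_{L^2(W_R)}.\]
\item[{\rm (ii)}] {\em Rapid decay:}
$\sqrt R\,\Vert F_A\Vert_{L^2(W_R)}\to0$ as $R\to+\infty$.
\end{itemize}
\end{definition}

\noindent The square of the norm on the left of (i) is the integral of
$|a|^2+|\nabla_\Gamma a|^2$. The choice of gauge can be absorbed into
$\nabla_\Gamma$, so we regard $a$ simply as the difference of two connections
on $E|_{W_R}$.

Condition (i) can be read in several ways. One may require it for a single $R$
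or for all large $R$. One may also compute the norm with $g$ or, as prescribed
in \cite[Sect.~3]{ete} and \cite[Sect.~2]{ete-jar}, with the rescaled metric
$\tilde g=f^2g$, where we take $f=r^{-2}$ for large $r$. Our two main
conclusions do not depend on the reading. Theorem \ref{main} only assumes that
one of the two norms is finite for one $R$, while the counterexample of Theorem
\ref{half} satisfies (i) in both metrics for all large $R$.

Two invariants of the end will enter. The first is the {\it local holonomy}
$m$. The holonomy of $\nabla_\Gamma$ around a fiber of $\pi$ has eigenvalues
$\exp(\pm2\pi\ii m)$, which by flatness do not depend on the fiber. Replacing
$m$ by $1-m$ if necessary, we take $0\leqq m\leqq\frac12$.

The second comes from the {\it Hausel--Hunsicker--Mazzeo compactification}.
Write $N$ as the unit circle bundle of a Euclidean plane bundle $\nu$ over $B$.
The map $(y,r)\mapsto y/r$ identifies $W_R$ with a punctured disk bundle in
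$\nu$. Adding the zero section produces a closed oriented smooth four-manifold
\[X=M\cup B\]
in which $B$ has normal bundle $\nu$. Since $X$ is oriented, the Euler number
$n:=B\cdot B$ of $\nu$ is a well-defined integer even if $B$ is not orientable.
With $\chi(B)$ denoting the Euler characteristic, we set
\begin{equation}
q:=\begin{cases}
n\,m(1-m)&\text{if $B$ is orientable,}\\
-n\,m^2&\text{if $B$ is non-orientable and $m<\frac12$,}\\
\frac14\bigl(n+2\chi(B)\bigr)&\text{if $B$ is non-orientable and $m=\frac12$.}
\end{cases}
\label{q}
\end{equation}


\section{A corrected energy identity for ${\rm SU}(2)$}\label{three}

The first lemma reduces the problem to connections which are flat near
infinity. The second computes $\kappa$ for these.

\begin{lemma}\label{cutoff}
Let $\nabla_A$ have finite energy, let $\nabla_\Gamma$ be flat on some $W_R$,
and assume that $a=A-\Gamma$ has finite $L^2_{1,\Gamma}(W_R)$-norm with respect
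to $g$ or $\tilde g$. Then for large $S$ there are ${\rm SU}(2)$-connections
$\nabla_{A_S}$ on $E$, equal to $\nabla_\Gamma$ on $W_{2S}$, such that
$\kappa(A_S)\to\kappa(A)$ as $S\to+\infty$.
\end{lemma}

\noindent{\it Proof.} Increasing $R$, we may suppose that $a$ is smooth up to
$r=R$. We claim that
\begin{equation}
\dd_\Gamma a\in L^2(W_R,g),\qquad r^{-1}a\in L^2(W_R,g).
\label{decay}
\end{equation}
If the norm is taken with $g$, this is immediate. If it is taken with
$\tilde g$, the first claim follows from the conformal invariance of the
$L^2$-norm of $2$-forms, and the second is Hardy's inequality. Indeed, the
locally Lipschitz function $v:=|a|_{\tilde g}=r^2|a|_g$ satisfies
$|\partial_rv|\leqq r^{-2}|\tilde\nabla_\Gamma a|_{\tilde g}$, so
$r^{-2}(\partial_rv)^2$ is integrable against $\dd r\,{\rm vol}_N$ by
(\ref{volume}). Integrate
\[2r^{-4}v^2+\partial_r(r^{-3}v^2)=2r^{-3}v\,\partial_rv-r^{-4}v^2
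\leqq r^{-2}(\partial_rv)^2\]
over $N\times[R,R']$, drop the non-negative boundary term at $R'$, and let
$R'\to+\infty$. We find that $r^{-4}v^2=|a|_g^2$ is integrable against
$\dd r\,{\rm vol}_N$, which proves (\ref{decay}).

Now take a function $0\leqq\psi\leqq1$ with $\psi=1$ off $W_S$, $\psi=0$ on
$W_{2S}$ and $|\dd\psi|\leqq4/r$. Let $\nabla_{A_S}$ be $\nabla_\Gamma+\psi a$
on $W_R$ and $\nabla_A$ elsewhere. Since $a\wedge a=F_A-\dd_\Gamma a$, we have
\[F_{A_S}=\dd\psi\wedge a+\psi\,\dd_\Gamma a+\psi^2a\wedge a
=\dd\psi\wedge a+\psi(1-\psi)\,\dd_\Gamma a+\psi^2F_A.\]
Thus $F_{A_S}-F_A$ vanishes off $W_S$ and is bounded by a fixed multiple of the
$L^2$ function $r^{-1}|a|+|\dd_\Gamma a|+|F_A|$. Hence $F_{A_S}\to F_A$ in
$L^2(M)$, and so $\kappa(A_S)\to\kappa(A)$. $\Diamond$

\begin{lemma}\label{flat}
If an ${\rm SU}(2)$-connection $\nabla_{A'}$ on $E$ equals a flat connection
$\nabla_\Gamma$ on some $W_S$, then $\kappa(A')\in q+\Z$.
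\end{lemma}

\noindent{\it Proof.} If $m=0$, then the flat bundle extends across $B$ and
$-\kappa(A')$ is the second Chern number of a bundle over $X$, so we are done.
In general we first cancel the holonomy.

Let $h$ be the automorphism of $E|_{W_S}$ given at each point by the holonomy
around the fiber through that point. It is parallel, and it is inverted when
the orientation of the fiber is reversed. In the first two cases of (\ref{q})
we write $h=\exp(-2\pi\ii\Phi)$ with $\Phi$ Hermitian and parallel, as follows.
\begin{itemize}
\item[(a)] If $B$ is orientable, orient the fibers coherently and take the
eigenvalues of $\Phi$ in $[0,1)$. Then $\det\Phi=m(1-m)$.
\item[(b)] If $B$ is non-orientable and $m<\frac12$, take the eigenvalues in
$(-\frac12,\frac12)$. Then $\det\Phi=-m^2$, and $\Phi$ changes sign with the
orientation of the fiber.
\end{itemize}
Let $\eta$ be the angular form on $N$ of a metric connection on $\nu$. Over a
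disk $U\subset B$ it reads $\eta=\dd\tau+\pi^*\xi$, where
$\tau\in\R/2\pi\Z$ is the fiber coordinate, and it too changes sign with the
orientation of the fiber. Put $\theta:=\beta(r)\eta$, where $\beta=0$ off
$W_{S+1}$ and $\beta=1$ on $W_{S+2}$. Because $-\dd\eta/2\pi$ is the Euler form
of $\nu$, integration along the normal disks gives
\begin{equation}
\int_M\dd\theta\wedge\dd\theta=\int_M\dd(\beta^2)\wedge\eta\wedge\dd\eta
=4\pi^2n.
\label{thom}
\end{equation}
In both cases $\Phi\theta$ is globally defined, so
$\widehat\nabla:=\nabla_{A'}-\ii\Phi\theta$ is a ${\rm U}(2)$-connection
over $M$.

This connection extends to $X$. To see this, work over $U$ and apply
$\exp(\ii\Phi\tau)$ to a multivalued $\nabla_\Gamma$-parallel unitary frame.
The result is a single-valued frame in which $\Phi$ is constant and
$\nabla_\Gamma=\dd+\ii\Phi\,\dd\tau$. In this frame
$\widehat\nabla=\dd-\ii\Phi\,\pi^*\xi$ on $W_{S+2}$. There is no $\dd r$ or
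$\dd\tau$ component, so the transition functions between such frames are
independent of $r$ and $\tau$. Therefore the frames define a smooth bundle
$\widehat E$ over $X$ on which $\widehat\nabla$ is smooth.

The curvature is $\widehat F=F_{A'}-\ii\Phi\,\dd\theta$, and the two terms have
disjoint supports. By the Chern--Weil formula and (\ref{thom}),
\[c_2(\widehat E)[X]=\frac{1}{8\pi^2}\int_X\left(\tr(\widehat F\wedge
\widehat F)-\tr\widehat F\wedge\tr\widehat F\right)=-\kappa(A')+n\det\Phi .\]
The left hand side is an integer, which settles cases (a) and (b).

It remains to treat a non-orientable $B$ with $m=\frac12$, that is, $h=-1$. Now
the adjoint bundle has trivial holonomy around the fibers. It therefore
extends, with its connection, to an ${\rm SO}(3)$-bundle $P$ over $X$, and
$p_1(P)[X]=4\kappa(A')$. The bundle $E$ is a spin structure for $P|_M$ which,
because $h=-1$, extends across no normal disk of $B$. Hence $w_2(P)$ is the
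mod $2$ Poincar\'e dual of $B$. We use two classical congruences for the
Pontryagin square $\mathcal P$. Every ${\rm SO}(3)$-bundle satisfies
$p_1\equiv\mathcal P(w_2)$ mod $4$ \cite{dol-whi}. For a closed surface $B$
embedded in a closed oriented four-manifold, the Pontryagin square of its dual
class evaluates to $B\cdot B+2\chi(B)$ mod $4$ (see \cite{yam} and
\cite[Proposition 1]{kal-szu}). Together they give
$4\kappa(A')\equiv n+2\chi(B)$ mod $4$. $\Diamond$

\begin{theorem}\label{main}
Let $\nabla_A$ be an ${\rm SU}(2)$ instanton over an ALF space $(M,g)$. Assume
that it is admissible or, more generally, that
$\Vert A-\Gamma\Vert_{L^2_{1,\Gamma}(W_R)}$ is finite with respect to $g$ or
$\tilde g$, for some $R$ and some flat connection $\nabla_\Gamma$. Then, with
$q$ as in {\rm (\ref{q})},
\[\frac{1}{8\pi^2}\Vert F_A\Vert^2_{L^2(M)}\equiv q\pmod{\Z}.\]
Hence the energy is an integer if and only if $q$ is. In particular it is an
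integer if $m=0$, if $\pi:N\to B$ is a trivial bundle, or if $N\cong S^3$.
\end{theorem}

\noindent{\it Proof.} By self-duality and Lemma \ref{cutoff},
$e(A)=\kappa(A)=\lim\kappa(A_S)$. By Lemma \ref{flat} each $\kappa(A_S)$ lies
in the closed set $q+\Z$, so the limit does too. If $m=0$ then $q=0$. If $\pi$
is trivial then $B$ is orientable and $n=0$, so again $q=0$. If $N\cong S^3$
then the fibers are contractible in $N$, so $m=0$. $\Diamond$

\begin{remark}\rm 1. Assertion (A) therefore holds over $\R^3\times S^1$, the
Riemannian Schwarzschild space and the one-centre Taub--NUT space.

2. By Stokes' theorem $\kappa(A_S)$ is congruent to the Chern--Simons invariant
of $\nabla_\Gamma$. Thus Lemma \ref{cutoff} alone reproves the energy identity
\cite[Theorem 3.1]{ete}, without the rapid decay condition.

3. If $m=0$, the holonomy representation of $\nabla_\Gamma$ factors through
$\pi_1(B)$. It can then be non-trivial only if $\pi_1(B)\neq1$, as noted
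parenthetically in \cite[Theorem 3.2]{ete}.
\end{remark}


\section{The case of fractional energy}\label{four}

We now show that non-integral values of $q$ do occur. The examples live on
bundles $E=L\oplus L^{-1}$, and we write $T:={\rm diag}(\ii,-\ii)$. The
Levi-Civita connections of $g$ and $\tilde g$ differ by a tensor of $g$-norm
$O(|\dd\log f|_g)=O(r^{-1})$, and the $L^2$-norm of a covariant $2$-tensor is
conformally invariant. Hence for large $R$
\begin{equation}
\Vert a\Vert^2_{L^2_{1,\Gamma}(W_R,\tilde g)}\leqq
C\int_{W_R}\left(r^{-2}|a|_g^2+|\nabla_\Gamma a|_g^2\right){\rm vol}_g
\label{compare}
\end{equation}
with $C$ independent of $R$.

\begin{theorem}\label{half}
The simply connected manifold $M=TS^2$ carries an ALF metric $g$ and an
admissible ${\rm SU}(2)$ instanton with
\[e=\tfrac12,\qquad m=\tfrac12 .\]
Its curvature decays exponentially, and condition {\rm (i)} of Definition
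\ref{adm} holds with one constant for all large $R$, with respect to both $g$
and $\tilde g$. Consequently {\rm (A)} and {\rm (B)} are false.
\end{theorem}

\noindent{\it Proof.} {\it The metric.} Regard the tangent bundle of the round
unit sphere as a Hermitian line bundle, and let $r$ be the length of a tangent
vector. The set $\{r>0\}$ is $N\times\R^+$, where $N={\rm SO}(3)$ consists of
the unit tangent vectors $z$. On $N$ let $\sigma_1$ be the Levi-Civita
connection form, and let $\sigma_2$ and $\sigma_3$ be the components of the
solder form along $\ii z$ and $z$. Then $\dd\sigma_1=\sigma_2\wedge\sigma_3$
and cyclically, and $\sigma_1\wedge\sigma_2\wedge\sigma_3$ has total volume
$2\pi\cdot4\pi=8\pi^2$. Both $r^2$ and $r^2\sigma_1$ are smooth on $M$.

Choose a smooth function $b(r)>0$ with $b=1$ for $r\leqq1$ and $b=r$ for
$r\geqq2$, and put
\[g:=\dd r^2+r^2\sigma_1^2+b^2\sigma_2^2+\sigma_3^2 .\]
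For $r\leqq1$ this is the Sasaki metric of $TS^2$, so $g$ is smooth. It is
complete because $r$ is proper and $|\dd r|=1$.

The vector field dual to $\sigma_3$ generates the geodesic flow, a free circle
action on $N$. Let $\pi:N\to B\cong S^2$ be its quotient map onto the space of
oriented great circles. (This differs from the bundle projection of $TS^2$.)
Then $\sigma_1^2+\sigma_2^2=\pi^*g_B$ with $g_B$ the round unit metric, and
\[g=\dd r^2+r^2\pi^*g_B+\sigma_3^2\qquad\text{for }r\geqq2 .\]
So the end is a circle bundle over the exterior of a ball in flat $\R^3$, with
fibers of constant length and connection form $\sigma_3$. By O'Neill's
formulas, $R_g$ is a sum of terms quadratic in $\dd\sigma_3$ and terms linear
in its Euclidean derivative. As $\dd\sigma_3$ is the pull-back of the area form
of $B$, these are $O(r^{-4})$ and $O(r^{-3})$ respectively. Thus $(M,g)$ is
ALF. We use the orthonormal coframe
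\[\epsilon^0=\dd r,\qquad\epsilon^1=r\sigma_1,\qquad\epsilon^2=b\sigma_2,\qquad
\epsilon^3=\sigma_3\]
and orient $M$ by
$\epsilon^1\wedge\epsilon^0\wedge\epsilon^2\wedge\epsilon^3$.

\smallskip
{\it The instanton.} Give the square root of the line bundle $TS^2\to S^2$ the
connection induced by the Levi-Civita connection, and let $(L,\nabla^0)$ be its
pull-back to $M$. On $\{r>0\}$ the tautological unit section $z$ of $L^2$
satisfies $\nabla^0z=\ii\sigma_1z$, so $L$ has curvature
$\frac{\ii}{2}\dd\sigma_1$. Define
\[u(r):=\exp\left(-\int_0^r\frac{t\,\dd t}{b(t)}\right),\qquad
\nabla^1:=\nabla^0+\frac{\ii}{2}(u-1)\sigma_1 .\]
For $r\leqq1$ we have $u=\exp(-r^2/2)$. Hence $(u-1)\sigma_1$ is a smooth
multiple of $r^2\sigma_1$, and $\nabla^1$ is smooth on all of $M$. Its
curvature is $\frac{\ii}{2}\omega$, where
\[\omega=\dd(u\sigma_1)=u'\,\dd r\wedge\sigma_1+u\,\sigma_2\wedge\sigma_3
=\frac ub\left(\epsilon^1\wedge\epsilon^0+\epsilon^2\wedge\epsilon^3\right)\]
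is self-dual. Let $\nabla_A$ be the connection induced by $\nabla^1$ on
$L\oplus L^{-1}$, which like every ${\rm SU}(2)$ bundle over $M$ is trivial.
Then $F_A=\frac12\omega T$. Since
$\omega\wedge\omega=(u^2)'\,\dd r\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$
and $u$ decreases from $1$ to $0$,
\[e(A)=\frac{1}{16\pi^2}\int_M\omega\wedge\omega=\frac{8\pi^2}{16\pi^2}
=\frac12 .\]

{\it The holonomy.} On $\{r>0\}$ the connection
$\nabla^0-\frac{\ii}{2}\sigma_1$ is flat. Let $\nabla_\Gamma$ be the connection
it induces on $L\oplus L^{-1}$. A fiber of $\pi$ covers a great circle once,
and $\sigma_1$ vanishes along it. Its holonomy is therefore that of the square
root of $TS^2$ around the boundary of a hemisphere, namely
$\exp(\pm\frac{\ii}{2}\cdot2\pi)=-1$. Thus $m=\frac12$.

\smallskip
{\it Admissibility.} For $r\geqq2$ we have $u'=-u$ and
\[a=A-\Gamma=\frac{u}{2r}\,\epsilon^1\,T,\qquad
F_A=\frac{u}{2r}\left(\epsilon^1\wedge\epsilon^0+
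\epsilon^2\wedge\epsilon^3\right)T .\]
So $F_A$ decays exponentially, which gives (ii). The endomorphism $T$ is
$\nabla_\Gamma$-parallel. The forms $\dd\epsilon^i$ are bounded on $W_2$, hence
so is $\nabla\epsilon^1$. Therefore
\[|a|_g+|\nabla_\Gamma a|_g\leqq C'\,|F_A|_g\qquad\text{pointwise on }W_2 .\]
Squaring and integrating over $W_R$ gives (i) for $g$, and then
(\ref{compare}) gives it for $\tilde g$. The constants do not depend on $R$.
$\Diamond$
\vspace{0.1in}

\noindent With the norm $\tilde g$ used in \cite{ete}, the assertions also fail
on the standard hyper-K\"ahler examples.

\begin{theorem}\label{nut}
Let $(M,g)$ be a multi-Taub--NUT space with $n\geqq2$ centres, oriented
oppositely to its complex structures. For each integer $0<j\leqq n/2$ there is
an ${\rm SU}(2)$ instanton over $M$ with
\[m=\frac jn,\qquad e=\frac{j(n-j)}{n}=n\,m(1-m)\]
which is admissible, condition {\rm (i)} holding with respect to $\tilde g$
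with one constant for all large $R$.
\end{theorem}

\noindent{\it Proof.} The metric is $g=V|\dd x|^2+V^{-1}\eta^2$, where
$V=1+\sum_iV_i$ and $V_i=1/(2|x-p_i|)$ for distinct points
$p_1,\dots,p_n\in\R^3$. Here $\eta$ is a connection form of period $2\pi$ with
$\dd\eta=*_3\dd V$, and $r\asymp|x|$. We use the following known facts
(\cite{rub}, \cite[Sect.~3]{fra}). The forms
\[\omega_i:=\dd(V_i\,\eta/V)-*_3\dd V_i\]
are smooth, closed and self-dual on $M$. Their periods lie in $2\pi\Z$, their
sum is exact, and $\int_M\omega_i\wedge\omega_k=4\pi^2\delta_{ik}$. Moreover
$B\cdot B=n$.

Put $c_i:=1-\frac jn$ for $i\leqq j$ and $c_i:=-\frac jn$ for $i>j$. Then
$\omega:=\sum c_i\omega_i$ is cohomologous to $\omega_1+\dots+\omega_j$, so
$\ii\omega$ is the curvature of a connection on a line bundle $L$. The induced
instanton $\nabla_A$ on $L\oplus L^{-1}$ has $F_A=\omega T$ and energy
$\sum c_i^2=j(n-j)/n$.

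Number the centres in the order given by a generic linear function on $\R^3$,
so that $\sum c_ip_i\neq0$. Since $\sum c_i=0$, the expansion of
$H:=\sum c_iV_i$ at infinity begins with a non-zero dipole term. From
\begin{equation}
\omega=\dd(H/V)\wedge\eta-V*_3\dd(H/V)
\label{dipole}
\end{equation}
we get $|F_A|\asymp r^{-3}$, which implies (ii). Integrating the closed form
$*_3\dd H$ radially from infinity gives a primitive $\zeta$ with
$|\zeta|=O(r^{-2})$ and $|\nabla\zeta|=O(r^{-3})$. On the end put
$a:=(H\eta/V-\zeta)T$. Then $\nabla_\Gamma:=\nabla_A-a$ is flat. Since
$|\nabla\eta|=O(r^{-2})$, we have
\[r^{-1}|a|+|\nabla_\Gamma a|=O(r^{-3})=O(|F_A|),\]
and (i) follows from (\ref{compare}).

Finally, take a segment from $p_n$ to a distant point $x$ which avoids the
other centres. Its preimage in $M$ is a disk bounded by the fiber over $x$. By
(\ref{dipole}) the integral of $\omega$ over this disk is
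$\pm2\pi\bigl((H/V)(x)-c_n\bigr)$, which tends to $\pm2\pi j/n$. As $a\to0$, it
follows that $m=j/n$. $\Diamond$

\begin{remark}\rm 1. The proof of (A) in \cite{ete} applies Stokes' theorem to
the Chern--Simons form of $\nabla_A$ on a tubular neighbourhood of $B$ in $X$.
The estimates there control $A-\Gamma$, but $\Gamma$ itself is singular along
$B$ when $m\neq0$. This leaves a boundary term at $B$, namely the Chern--Simons
invariant of $\nabla_\Gamma$, whose integrality was to be shown. The proof of
(B) contracts a fiber in $M$ but estimates the curvature integral as if the
contraction took place far out in the end. In our examples the fiber is not
contractible in the end.

2. The examples are reducible. Irreducibility is not assumed in
\cite[Theorem 3.2]{ete}, and \cite[Sect.~4]{ete} applies that theorem to
reducible connections. Viewed as ${\rm U}(2)$-connections on the trivial
bundle, the examples also contradict the ${\rm U}(2)$ version
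\cite[Theorem 4.1]{ete}.
\end{remark}


\section{Conclusion and outlook}\label{five}

Admissibility does not force the energy to be an integer, and simple
connectivity of $M$ does not force the local holonomy to vanish. The correct
statement is Theorem \ref{main}: the fractional part of the energy is
determined by the local holonomy and the circle bundle at infinity.

Over a multi-Taub--NUT space $\pi_1(N)\cong\Z_n$ is generated by the fiber, so
by Theorem \ref{nut} every non-trivial flat ${\rm SU}(2)$-connection on the end
is the limit of an admissible instanton. A sum over admissible instantons, such
as the partition function considered in \cite[Sect.~5]{ete}, must therefore in
general include sectors with $m\neq0$, even when $M$ is simply connected.


\end{document}
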